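\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Effective vanishing of twisted symmetric differentials\\ on singular Calabi-Yau varieties}
\author{Claude}
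\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a projective klt $n$-fold with numerically trivial canonical class and vanishing augmented irregularity. Let $H$ be an ample Cartier divisor and $L$ a Weil divisor. We prove that the $m$-th reflexive symmetric powers of the tangent and cotangent sheaves, twisted by $L$, have no section once $m>9^n\sqrt{nI}\;L\cdot H^{n-1}$. The integer $I$ depends only on the singularities in codimension 2, and $I=1$ if $X$ is terminal. This makes the non-pseudoeffectivity theorems of Höring-Peternell and Gachet effective. It follows from an inequality for stable sheaves, whose terms are shown by examples to have the right order of magnitude.
\end{abstract}

\section{Introduction}

By the singular Beauville-Bogomolov theorem \cite{Druel}, \cite{GGK}, \cite[Thm.1.5]{HP}, a complex projective klt variety $X$ with $K_X\equiv 0$ has a finite quasiétale cover which is a product of an abelian variety, of Calabi-Yau varieties and of irreducible holomorphic symplectic (IHS) varieties. The dimension $\tilde q(X)$ of the abelian factor is called the augmented irregularity. Whether it vanishes can be read off from the positivity of the cotangent sheaf.

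\begin{theorem}[{Gachet \cite[Thm.1.2]{Gachet}}]\label{old}
Let $X$ be a normal projective klt variety with $K_X\equiv 0$ and $\tilde q(X)=0$. Then the sheaves $\mathcal T_X$ and $\Omega_X^{[1]}$ are not pseudoeffective.
\end{theorem}

The case of K3 surfaces is due to Nakayama \cite{Nakayama}, and further cases of small dimension are in \cite{BDPP}, \cite{Druel}. Höring and Peternell \cite[Thm.1.6]{HP} treated varieties that are smooth in codimension 2.

Theorem \ref{old} says that, for $H$ ample, $S^{[m]}\Omega^{[1]}_X(jH)$ has no section when $m/j$ exceeds some constant. The proofs go by contradiction and do not say how that constant depends on $(X,H)$. It has been computed for infinitely many families of K3 surfaces \cite{GO}. In the opposite direction, Anella and Höring \cite{AH} give a twist that is large enough to make the cotangent bundle of an IHS manifold pseudoeffective. We know of no earlier explicit vanishing range valid for all Calabi-Yau varieties of a given dimension. These varieties are not known to fall into finitely many deformation families, so no boundedness argument is available.

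Let $I(X)$ be the least common multiple of the orders of the local fundamental groups of $X$ at general points of the codimension 2 components of $X_{\rm sing}$. If there is no such component, set $I(X)=1$. We prove:

\begin{theorem}\label{CY}
Let $X$ be a normal projective klt variety of dimension $n$ with $K_X\equiv 0$ and $\tilde q(X)=0$. For every ample Cartier divisor $H$, every Weil divisor $L$ and every positive integer
$$m>9^n\sqrt{n\,I(X)}\;\;L\cdot H^{n-1},$$
we have
$$H^0\bigl(X,S^{[m]}\Omega^{[1]}_X(L)\bigr)=H^0\bigl(X,S^{[m]}\mathcal T_X(L)\bigr)=0.$$
In particular, if $X$ is smooth in codimension 2, for instance terminal, the constant depends on the dimension only.
\end{theorem}

Taking $L=jH$ gives back Theorem \ref{old}. The range cannot be better than linear in $L\cdot H^{n-1}$, as one sees by taking powers of a section. Moreover, the constant cannot be made to tend to zero as $H^n$ grows (Example \ref{pencil}).

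\medskip

The decomposition theorem reduces Theorem \ref{CY} to a statement on a single stable sheaf. For a reflexive sheaf $\E$ of rank $r$ on a polarized klt variety $(X,H)$, set
$$\tau(\E)=\inf\Bigl\{\frac{L\cdot H^{n-1}}{m}\ \Big|\ m\ge1,\ H^0\bigl(X,S^{[m]}\E(L)\bigr)\neq0\Bigr\},$$
$$e(\E)=\Bigl(\hat c_2(\E)-\frac{r-1}{2r}\,\hat c_1(\E)^2\Bigr)\cdot H^{n-2}.$$
Here $L$ ranges over Weil divisors, and $\hat c_i$ are the orbifold Chern classes. Let $\gamma\ge1$ be the greatest common divisor of the integers $L\cdot H^{n-1}$, over all Weil divisors $L$.

\begin{theorem}\label{main}
Let $X$ be a normal projective klt variety of dimension $n\ge2$, let $H$ be an ample Cartier divisor, and let $\kappa\ge0$ be such that $\kappa H-K_X$ is nef. Let $\E$ be a reflexive sheaf of rank $r\ge2$ such that:
\begin{itemize}
\item $c_1(\E)\cdot H^{n-1}=0$;
\item $S^{[l]}\E$ is $H$-stable for some $l\ge2$.
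\end{itemize}
Then $e(\E)\ge 0$ and
$$\tau(\E)\ \ge\ 9^{-r}\min\left\{\gamma,\ \sqrt{\frac{\gamma\,e(\E)}{n+\kappa}}\right\}.$$
\end{theorem}

A pseudoeffective sheaf has $\tau(\E)\le0$, and the theorem then gives $e(\E)=0$. This vanishing is the core of the flatness criteria \cite[Thm.1.1]{HP} and \cite[Thm.1.3]{Gachet}. Langer \cite{Langer26} recently showed that the stability of the second symmetric power is enough in the criterion of Höring and Peternell, and we use his reduction.

\medskip

The proof of Theorem \ref{main} has two steps. In Section \ref{sec:main}, we show that a single section with a twist of small degree produces enough sections to generate a symmetric power generically, with a twist about $r+1$ times larger. We play the positivity of direct images of multiplier ideals against stability, an idea of Campana, Cao and P\u aun \cite[Sect.3]{CCP}. Only $S^{[r+1]}\E$ is involved, so that the integrality of degrees gives a uniform gap.

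The other step, which we present first, bounds $e(\E)$ in terms of such a generating twist (Section \ref{sec:divisor}). The obstacle is that $\E$ may be very unstable along divisors lying under the base locus. We control this with an elementary transformation, as in Bogomolov's restriction theorem \cite[Sect.7.3]{HL}. We perform it on a root stack of high order, so that it is too small to destroy stability.

Theorem \ref{CY} is proved in Section \ref{sec:CY}. Section \ref{sec:examples} shows that both terms of the minimum in Theorem \ref{main} are needed, and that the square root is optimal both in $\gamma$ and in $e(\E)$. We make no claim that the factor $9^r$ is optimal. We also do not know whether $I(X)$ can be removed from Theorem \ref{CY}. Proposition \ref{sharp} shows that the corresponding statement for arbitrary stable sheaves is false.

\section{Notation and basic facts}

\subsubsection*{Degrees}
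We work over $\C$. Throughout, $X$ is a normal projective klt variety of dimension $n\ge2$ and $H$ is an ample Cartier divisor. We write $\deg L=L\cdot H^{n-1}$. Slopes $\mu$ and stability refer to this degree. By definition of $\gamma$:
\begin{itemize}
\item every prime divisor has degree at least $\gamma$, and $H^n\ge\gamma$;
\item in a stable sheaf of slope zero, every non-zero subsheaf of smaller rank has degree at most $-\gamma$.
\end{itemize}

\subsubsection*{Reflexive sheaves}
We write $S^{[m]}\E(L)=(S^m\E\otimes\cO_X(L))^{**}$. An open set is \emph{big} if its complement has codimension at least 2. Sections of a reflexive sheaf extend from big open sets. Projective bundles parametrize rank one quotients.

\subsection{Generic generation and direct images}

A sheaf is \emph{generically generated} if its global sections span its generic fibre.

\begin{definition}
For a reflexive sheaf $\E$ on $X$, let $\theta(\E)$ be the infimum of $\deg M/j$, over all $j\ge1$ and Weil divisors $M$ such that $S^{[j]}\E(M)$ is generically generated.
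\end{definition}

If $\E$ has slope zero, then $\theta(\E)\ge0$, as one sees by taking determinants. We will bound $\theta$ from above with the following standard instance of Viehweg's fibre product trick \cite{Viehweg}. Multiplier ideals are denoted by $\J$.

\begin{lemma}\label{wp}
Let $\V$ be a vector bundle on a smooth projective variety $T$. Let $\pi:P=\P(\V)\to T$ be the projection and $h=c_1(\cO_P(1))$. Let $k\ge0$, let $\Theta$ be an effective $\Q$-divisor on $P$ and $D$ a $\Q$-divisor on $T$, such that
$$kh-K_{P/T}-\Theta+\pi^*D\quad\text{is ample.}$$
Let $\F\subset S^k\V$ be the saturation of $\pi_*(\cO_P(k)\otimes\J(\Theta))$. Then its fibre at a general point $x$ is $H^0(P_x,\cO(k)\otimes\J(\Theta|_{P_x}))$. Moreover, there is a divisor $A$ on $T$ such that $(\F^{\otimes j})^{**}(jD+A)$ is generically generated for all $j\ge 1$ with $jD$ integral.
\end{lemma}

\begin{proof}
The first assertion is the generic restriction theorem \cite[Thm.9.5.35]{Laz}.

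Let $\pi_j:P_j\to T$ be the $j$-fold fibre product of $P$, with projections $p_i$. It is smooth. Put
$$\Theta_j=\sum_i p_i^*\Theta,\qquad M_j=\sum_ip_i^*(kh)+\pi_j^*(K_T+jD).$$
Then $M_j-K_{P_j}-\Theta_j=\sum_ip_i^*(kh-K_{P/T}-\Theta+\pi^*D)$ is ample. Let $A_0$ be very ample on $T$. By Nadel vanishing, the sheaf $\cO(M_j)\otimes\J(\Theta_j)$ has no higher direct images, and its direct image $\mathcal G$ satisfies $H^i(T,\mathcal G(lA_0))=0$ for $i>0$ and $l\ge0$. By Castelnuovo-Mumford regularity, $\mathcal G((\dim T)A_0)$ is globally generated.

By generic restriction and the product formula \cite[Prop.9.5.22]{Laz}, the subsheaf $\mathcal G$ of $(S^k\V)^{\otimes j}(K_T+jD)$ has the same generic fibre as the saturated subsheaf $(\F^{\otimes j})^{**}(K_T+jD)$. So $A=K_T+(\dim T)A_0$ works.
\end{proof}

\subsection{Stability}

We use two classical facts. On a normal projective variety, the Harder-Narasimhan filtration of a sheaf restricts to the Harder-Narasimhan filtration on a general complete intersection curve of high degree \cite{Flenner}. For a vector bundle $\V$ on a smooth projective curve, the class $h-\mu_{\min}(\V)f$ is nef on $\P(\V)$, where $f$ is the class of a fibre \cite[Sect.6.4]{Laz}.

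The next lemma is the dichotomy used in \cite{Langer26}; we include a proof. It is not needed for Theorem \ref{CY}, where all symmetric powers are known to be stable.

\begin{lemma}\label{dichotomy}
Let $\E$ be as in Theorem \ref{main}. Then $\E$ is stable, and either $e(\E)=0$, or $S^{[k]}\E$ is stable for every $k\ge1$.
\end{lemma}

\begin{proof}
If $\F\subset\E$ contradicted stability, so would $S^{[l]}\F\subset S^{[l]}\E$. Hence $\E$ is stable.

Let $V$ be a general fibre of $\E$ and $G\subset{\rm GL}(V)$ the algebraic holonomy group of Balaji and Kollár. It is reductive, the reflexive tensor powers of $\E$ are polystable, and their direct summands correspond to the $G$-invariant subspaces \cite[Thm.20]{BK}. Thus $S^lV$ is irreducible. Since ${\rm End}(S^2V)$ embeds in ${\rm End}(S^lV)$ as a ${\rm GL}(V)$-module, $S^2V$ is irreducible too.

On some finite quasiétale cover, the holonomy group becomes the identity component $G^\circ$ \cite[Lem.40]{BK}. If $G^\circ$ consists of scalars, then $\mathcal End(\E)$ becomes trivial on that cover, and $e(\E)=0$.

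Otherwise, replace $G$ by $(\C^*G)\cap{\rm SL}(V)$. This group has positive dimension and the same invariant subspaces in each $S^kV$. Fix a Hermitian form on $V$ invariant under a maximal compact subgroup. Let $(x_i)$ be an orthonormal basis, for the trace form, of the Hermitian elements of $\mathfrak g={\rm Lie}\,G$. For a unit vector $v$, put $\varphi(v)=\sum_i\langle x_iv,v\rangle x_i$.

By Schur's lemma, $\sum x_i\otimes x_i$ acts on $S^2V$ by a scalar $c$. Evaluating on $v\otimes v$ gives $|\varphi(v)|^2=c$ for all unit vectors $v$, so $c>0$. Let $w$ be a unit vector orthogonal to $\C v+\mathfrak gv$. Evaluating on $v\otimes w+w\otimes v$ gives $\langle\varphi(v),\varphi(w)\rangle=c$, so $\varphi(w)=\varphi(v)$.

If $V$ were reducible under $G^\circ$, then $\varphi$ would therefore be constant on an orthonormal basis adapted to an orthogonal splitting. But the sum of $\varphi$ over an orthonormal basis is zero, since the $x_i$ are traceless. So $V$ is irreducible under $G^\circ$. Take for $v$ a highest weight vector. The eigenspace of $\varphi(v)$ for its largest eigenvalue is then $\C v$, so no $w$ as above exists. Hence the closed orbit $G^\circ[v]$ is open, and $G^\circ$ is transitive on the lines of $V$. By the Borel-Weil theorem, every $S^kV$ is irreducible.
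\end{proof}

\subsection{Orbifold Chern classes}

There is an open set $X^\circ\subset X$ with quotient singularities whose complement has codimension at least 3 \cite[Sect.9]{GKKP}. To \emph{shrink} $X^\circ$ will always mean to remove a further closed subset of codimension at least 3. Let $\cX\to X^\circ$ be the canonical smooth Deligne-Mumford stack with coarse space $X^\circ$ \cite[Prop.2.8]{Vistoli}. It is an isomorphism over $X_{\rm reg}\cap X^\circ$. Weil divisors on $X$ become Cartier divisors on $\cX$. After shrinking, a given reflexive sheaf $\E$ becomes a vector bundle on $\cX$, which we still denote by $\E$.

We call \emph{model} a smooth stack $f:\cX'\to X^\circ$ obtained from $\cX$ by shrinking, blowing up smooth centres and taking root stacks along smooth divisors. We use rational Chow groups as in \cite{Vistoli}. For classes $\alpha$ of codimension 1 and $\beta$ of codimension 2 on a model, put
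$$\deg\alpha=f_*\alpha\cdot H^{n-1},\qquad \int\beta=f_*\beta\cdot H^{n-2}.$$
These numbers are well defined and unaffected by shrinking, because $X$ and $X^\circ$ have the same Chow groups in codimension at most 2. In particular, semistability makes sense on a model. With $\Delta=c_1^2-2r\,{\rm ch}_2$, we have
$$\hat c_2(\E)\cdot H^{n-2}=\int c_2(\E),\qquad e(\E)=\frac1{2r}\int\Delta(\E).$$
The Hodge index theorem on a general complete intersection surface gives, for every Weil $\Q$-divisor $D$ on $X$,
\begin{equation}\label{hodge}
\int D^2\le\frac{(\deg D)^2}{H^n}\le\frac{(\deg D)^2}{\gamma}.
\end{equation}

\begin{lemma}[Bogomolov's inequality]\label{bog}
A semistable vector bundle $\V$ on a model $\cX'$ satisfies $\int\Delta(\V)\ge0$.
\end{lemma}

\begin{proof}
The stack $\cX'$ has a finite cover by a variety \cite[Prop.2.6]{Vistoli}. Take a Galois closure, then compactify and resolve equivariantly. This gives a smooth projective variety $T$ and a generically finite, generically Galois morphism $g:T\to X$, such that $g^{-1}(X^\circ)\to X^\circ$ factors through $\cX'$. Extend the pullback of $\V$ to a reflexive sheaf $\V_T$ on $T$.

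Slopes with respect to $g^*H$ do not depend on the extension. So the generic fibre of the maximal destabilizing subsheaf of $\V_T$ is Galois invariant, and comes from a subsheaf of $\V$. Hence $\V_T$ is $g^*H$-semistable. Bogomolov's inequality for nef polarizations \cite[Thm.3.2]{Langer04} gives $\Delta(\V_T)\cdot(g^*H)^{n-2}\ge0$, and this number is $\deg g\cdot\int\Delta(\V)$.
\end{proof}

\begin{lemma}\label{integral}
For any reflexive sheaf $\E$ on $X$, the number $I(X)\,\hat c_2(\E)\cdot H^{n-2}$ is an integer.
\end{lemma}

\begin{proof}
For $a\gg0$, let $S$ be cut out by $n-2$ general members of $|aH|$, and let $\mathcal S$ be its preimage in $\cX$. This is a compact orbifold surface with finitely many orbifold points $x$, and the orders of their groups $G_x$ divide $I(X)$. The group $H^4(BG_x,\Z)$ is killed by $|G_x|$. So the class $I(X)c_2(\E|_{\mathcal S})\in H^4(\mathcal S,\Z)$ comes from $H^4_c(S_{\rm reg},\Z)$, and its degree $a^{n-2}I(X)\,\hat c_2(\E)\cdot H^{n-2}$ is an integer. Apply this to two coprime values of $a$.
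\end{proof}

\section{Restricting to a prime divisor}\label{sec:divisor}

In this section, $X,H,\kappa$ are as in Theorem \ref{main}, and $\E$ is a stable reflexive sheaf of slope zero and rank $r\ge2$. We put
$$e=e(\E),\qquad b=\frac{n+\kappa}{\gamma}.$$
Note that $e\ge0$ by Lemma \ref{bog}, and that $1/\gamma\le b/2$.

Let $Y$ be a prime divisor on $X$, and let $\cY$ be the normalization of the corresponding divisor on $\cX$. After shrinking, $\cY$ is smooth. The slope of a torsion-free sheaf $\cQ$ on $\cY$ is $\int c_1(\cQ)/{\rm rk}\,\cQ$, where $c_1(\cQ)$ is pushed forward to $\cX$. We measure the instability of $\E$ along $Y$ by
$$u(Y)=\mu(\E|_\cY)-\mu_{\min}(\E|_\cY)\ge0.$$
The following estimates hold however singular $Y$ is. They are proved in Section \ref{subsec:proof}.

\begin{proposition}\label{divisor}
Let $Y$ be a prime divisor of degree $d$. Then:
\begin{enumerate}
\item[(a)] $\int Y^2\ge-bd^2$;
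\item[(b)] for every real number $0<\sigma\le\gamma/r$, we have $u(Y)\le\frac32\left(\frac e\sigma+b\sigma\right)d$.
\end{enumerate}
\end{proposition}

\subsection{Consequences of Proposition \ref{divisor}}

Let $\pi:\P(\E)\to\cX$ be the projective bundle. Its normalized tautological class $\zeta=c_1(\cO(1))-\frac1r\pi^*c_1(\E)$ satisfies
\begin{equation}\label{segre}
\pi_*\zeta^{r-1}=1,\qquad\pi_*\zeta^r=0,\qquad\int\pi_*\zeta^{r+1}=-e.
\end{equation}

\begin{lemma}\label{height}
Let $W\subset\P(\E)$ be an integral closed substack whose image is a prime divisor $Y$. Suppose that the general fibre of $W$ over $Y$ has dimension $k-1$ and degree $w$. Then
$$\pi_*(\zeta^{k-1}\cdot W)=wY,\qquad\int\pi_*(\zeta^k\cdot W)\ge-k\,w\,u(Y).$$
\end{lemma}

\begin{proof}
The equality is clear. For the inequality, choose a finite Galois cover of $\cY$ by a normal variety. It is a big open subset of a normal projective variety $Y'$ finite over $Y$, which we polarize by the pullback of $H$. By Galois descent, the Harder-Narasimhan filtration of $\E|_\cY$ pulls back to the Harder-Narasimhan filtration on $Y'$.

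Let $C\subset Y'$ be a general complete intersection curve of high degree (with $C=Y'$ if $n=2$). Lift $W$ birationally to $\P(\E|_\cY)$, and pull it back to an effective $k$-dimensional cycle $W_C$ on $\P(\E|_C)$. Passing from $\cY$ to $C$ multiplies the degrees of all divisor classes by the same number $\rho>0$. So $\zeta+\rho\,u(Y)f$ is nef on $\P(\E|_C)$, and
$$0\le\bigl(\zeta+\rho\,u(Y)f\bigr)^k\cdot W_C=\rho\Bigl(\int\pi_*(\zeta^k\cdot W)+k\,w\,u(Y)\Bigr).\qedhere$$
\end{proof}

\begin{corollary}\label{chern}
If $\theta(\E)<\gamma/(3r^3)$, then $e\le10\,r^4\,b\,\theta(\E)^2$.
\end{corollary}

\begin{proof}
Let $S^{[j]}\E(M)$ be generically generated, with $t=\deg M/j$ satisfying $0<t<\gamma/(3r^3)$. Such values of $t$ come arbitrarily close to $\theta(\E)$; to ensure $t>0$, replace $(j,M)$ by $(kj,kM+H)$ with $k\gg0$. So it suffices to prove $e\le10r^4bt^2$.

Put $D=\frac1jM+\frac1rc_1(\E)$, so that $\deg D=t$. The sections of $S^{[j]}\E(M)$ give a linear system of class $j(\zeta+\pi^*D)$ on $\P(\E)$, whose base locus does not dominate $\cX$.

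Starting from $Z_0=[\P(\E)]$, we define effective $\Q$-cycles $Z_i$ and $V_i$ of codimension $i$, for $1\le i\le r$. Intersect $Z_{i-1}$ with a member of the linear system containing none of its components, and divide by $j$. Let $Z_i$ be the part of the result that dominates $\cX$, and $V_i$ the rest. Thus
\begin{equation}\label{cut}
(\zeta+\pi^*D)\cdot Z_{i-1}=Z_i+V_i.
\end{equation}
For $i<r$, the cycle $Z_i$ has degree one on the generic fibre, and $Z_r=0$ for dimension reasons. Set
$$B_i=\pi_*(\zeta^{r-i}\cdot Z_i),\qquad\Gamma_i=\pi_*(\zeta^{r-i}\cdot V_i),$$
$$z_i=\int\pi_*(\zeta^{r+1-i}\cdot Z_i),\qquad v_i=\int\pi_*(\zeta^{r+1-i}\cdot V_i).$$
Multiplying \eqref{cut} by $\zeta^{r-i}$ and by $\zeta^{r+1-i}$ gives
$$B_{i-1}+D=B_i+\Gamma_i,\qquad z_{i-1}+\int D\cdot B_{i-1}=z_i+v_i.$$
We have $B_0=0$ and $z_0=-e$ by \eqref{segre}, while $B_r=0$ and $z_r=0$. Summing, we get
\begin{equation}\label{telescope}
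\sum_{i=1}^r\Gamma_i=rD,\qquad B_i=iD-\sum_{k\le i}\Gamma_k,\qquad e=\sum_{i=0}^{r-1}\int D\cdot B_i-\sum_{i=1}^rv_i.
\end{equation}

We first bound the $v_i$. Put $\sigma=3r^2t\le\gamma/r$ and $a=\frac32(e/\sigma+b\sigma)$. Consider a component of $V_i$.
\begin{itemize}
\item If its image has codimension at least 3, it contributes nothing to $\Gamma_i$ or $v_i$.
\item If its image has codimension 2, it contributes nothing to $\Gamma_i$ and a non-negative number to $v_i$.
\item If its image is a divisor, Lemma \ref{height} applies with $k=r+1-i\le r$.
\end{itemize}
So $\Gamma_i$ is an effective $\Q$-divisor, and $v_i\ge-ra\deg\Gamma_i$ by Proposition \ref{divisor}(b). Therefore
$$-\sum_iv_i\le r^2at=\frac e2+\frac92r^4bt^2.$$

Next, distinct prime divisors intersect non-negatively. So Proposition \ref{divisor}(a) gives $\int\Gamma\cdot\Gamma'\ge-b\deg\Gamma\deg\Gamma'$ for all effective $\Q$-divisors $\Gamma,\Gamma'$. By \eqref{telescope}, the class $D$ is effective and $\sum_{k\le i}\Gamma_k$ has degree at most $rt$. With \eqref{hodge}, this yields
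$$\int D\cdot B_i\le\frac i2bt^2+rbt^2\le\frac32rbt^2.$$
Substituting in \eqref{telescope} gives $e\le9r^4bt^2+3r^2bt^2\le10r^4bt^2$.
\end{proof}

\subsection{Proof of Proposition \ref{divisor}}\label{subsec:proof}

We first resolve $Y$ in codimension 2, keeping control of its self-intersection.

\begin{lemma}\label{resolve}
Let $Y$ be a prime divisor of degree $d$. Then $\int Y^2\ge-bd^2$. Moreover, there is a model $\tilde\cX$, obtained by blowing up centres of codimension 2, on which the strict transform of $Y$ is the smooth stack $\cY$ and satisfies $\int\cY^2\ge-3bd^2$.
\end{lemma}

\begin{proof}
Let $\cY_0\subset\cX_0=\cX$ be the divisor given by $Y$. Suppose that $\cY_i\subset\cX_i$ has been constructed and is finite over $\cY_0$. After shrinking, its singular locus is empty or of pure codimension 2 in $\cX_i$. In the second case, choose a component $T_i$. Shrink so that $T_i$ is smooth and $\cY_i$ has constant multiplicity $m_i\ge2$ along it. Let $\cX_{i+1}$ be the blow-up of $T_i$. The strict transform $\cY_{i+1}$ is finite over $\cY_i$, because the multiplicity is constant.

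In étale charts at the generic points of the centres, this process is the resolution of a reduced curve on an excellent regular surface by blowing up its singular points. So it stops, with a model $\tilde\cX$ on which the strict transform is the normalization $\cY$.

Put $t_i=\int T_i\ge0$. The blow-up formulas give
\begin{align*}
\int\cY^2&=\int Y^2-\sum m_i^2t_i,\\
\int(K_{\tilde\cX}+\cY)\cdot\cY&=\int(K_X+Y)\cdot Y-\sum m_i(m_i-1)t_i.
\end{align*}
By adjunction, the left-hand side of the second line is the degree of $K_\cY$. The coarse space of $\cY$ is a big open subset of the normalization $Y^\nu$ of $Y$. By the ramification formula, that degree is at least $K_{Y^\nu}\cdot H^{n-2}$.

On a resolution $\hat Y$ of $Y^\nu$, the function $j\mapsto h^0(K_{\hat Y}+jH)$ is a polynomial of degree $n-1$ for $j\ge1$, by Kawamata-Viehweg vanishing. It is therefore non-zero for some $1\le j\le n$, which gives $K_{Y^\nu}\cdot H^{n-2}\ge-nd$. Since $\int K_X\cdot Y\le\kappa d$ and $d\ge\gamma$, we obtain
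$$0\le\sum m_i(m_i-1)t_i\le\int Y^2+(n+\kappa)d\le\int Y^2+bd^2.$$
This proves the first inequality. Using $m_i^2\le2m_i(m_i-1)$ and \eqref{hodge}, we also get
$$\int\cY^2\ge-\int Y^2-2bd^2\ge-3bd^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{divisor}]
Part (a) is contained in Lemma \ref{resolve}. For (b), we may assume that $u=u(Y)>0$. Let $\E|_\cY\to\cQ$ be the last quotient of the Harder-Narasimhan filtration. Its rank $q$ satisfies $0<q<r$, and it is locally free after shrinking.

Let $N=\lceil d/\sigma\rceil$. As $d/\sigma\ge r\ge2$, we have
$$\frac d\sigma\le N\le\frac{3d}{2\sigma}.$$
Let $\rho:\cX'\to\tilde\cX$ be the $N$-th root stack along $\cY$. It carries a smooth divisor $\iota:\cY'\to\cX'$ with $N\cY'=\rho^*\cY$. We omit pullbacks from the notation, and define a vector bundle $\E'$ on $\cX'$ by
$$0\to\E'\to\E\to\iota_*\cQ\to0.$$
Its slope is $-qd/(rN)\ge-\sigma\ge-\gamma/r$.

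We claim that $\E'$ is semistable. Let $\F'\subset\E'$ be a non-zero subsheaf of smaller rank, and let $\F\subset\E$ be the saturated subsheaf on $X$ with the same generic fibre. Over a big open subset of $X$, the sheaf $\F$ is a subbundle and its pullback contains $\F'$. So $\deg\F'\le\deg\F\le-\gamma$. Hence $\mu(\F')<-\gamma/r\le\mu(\E')$, as claimed.

By Grothendieck-Riemann-Roch for $\iota$,
$$c_1(\E')=c_1(\E)-\frac qN\cY,\qquad\int{\rm ch}_2(\E')=\int{\rm ch}_2(\E)-\frac qN\mu(\cQ)+\frac q{2N^2}\int\cY^2.$$
Moreover, $\int c_1(\E)\cdot\cY=r(\mu(\cQ)+u)$. Lemma \ref{bog} now gives
$$0\le\int\Delta(\E')=2re-\frac{2rq}Nu-\frac{q(r-q)}{N^2}\int\cY^2.$$
By Lemma \ref{resolve}, we conclude that
$$u\le Ne+\frac{3bd^2}{2N}\le\frac32\Bigl(\frac e\sigma+b\sigma\Bigr)d.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

In view of Corollary \ref{chern}, it remains to compare $\theta$ with $\tau$.

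\begin{proposition}\label{many}
Let $\E$ be a reflexive sheaf of rank $r\ge2$ and slope zero, such that $S^{[r+1]}\E$ is stable. If $\tau(\E)<\gamma\big/\bigl(r\binom{2r}r\bigr)$, then $\theta(\E)\le(r+1)\tau(\E)$.
\end{proposition}

\begin{proof}
Let $s$ be a non-zero section of $S^{[m]}\E(L)$, with $\delta=\deg L/m<\gamma/(r\binom{2r}r)$. We must show that $\theta(\E)\le(r+1)\delta$.

Choose a resolution $g:T\to X$ such that $\V=g^*\E/{\rm torsion}$ is locally free. It is an isomorphism over a big open set $U\subset X_{\rm reg}$ on which $\E$ is locally free. The section $s|_U$ extends to a section of $S^m\V(L')$, for some divisor $L'$ with $g_*L'=L$. We view it as a section of a line bundle on $\pi:P=\P(\V)\to T$, and put $\Theta=\frac{r+1}m{\rm div}(s)$. With $h=c_1(\cO_P(1))$, we have
$$\Theta\equiv(r+1)\bigl(h+\tfrac1m\pi^*L'\bigr),\qquad K_{P/T}\equiv-rh+\pi^*c_1(\V).$$

\emph{Step 1: for general $x\in T$, the ideal $\J_x=\J(\Theta|_{P_x})$ is trivial.}
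Suppose not. Let $\F\subset S^{[r+1]}\E$ be the saturated subsheaf whose general fibre is $H^0(P_x,\cO(r+1)\otimes\J_x)$. Its rank is smaller than $R={\rm rk}\,S^{[r+1]}\E=\binom{2r}{r-1}$. By Nadel vanishing on $P_x\simeq\P^{r-1}$,
$$H^i\bigl(P_x,\cO(r+1-i)\otimes\J_x\bigr)=0\quad\text{for }1\le i\le r-1.$$
So $\cO(r+1)\otimes\J_x$ is globally generated, and $\F\neq0$. Stability gives
\begin{equation}\label{gap}
\mu(\F)\le-\gamma/R.
\end{equation}

Let $C\subset U$ be cut out by $n-1$ general members of $|aH|$, with $a\gg0$. Then $\F|_C$ is a subbundle of $S^{r+1}\E|_C$. The sheaf $\E$ is stable, so $\E|_C$ is semistable of degree zero and $h$ is nef on $P_C=\P(\E|_C)$. For any $\Q$-divisor $D$ on $C$ of degree larger than $(r+1)a^{n-1}\delta$, the class
$$(r+1)h-K_{P_C/C}-\Theta|_{P_C}+\pi^*D\ \equiv\ rh+\bigl(\deg D-(r+1)a^{n-1}\delta\bigr)f$$
is therefore ample. Apply Lemma \ref{wp} on $C$ with $k=r+1$. The saturated subsheaf it produces has the same general fibre as $\F|_C$, so it equals $\F|_C$. Letting $j\to\infty$ in the lemma, we get $\mu(\F|_C)+\deg D\ge0$.

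Hence $\mu(\F)\ge-(r+1)\delta$. Since $(r+1)R=r\binom{2r}r$, this contradicts \eqref{gap}.

\medskip

\emph{Step 2: generic generation.}
Choose a divisor $A_1$ on $T$ such that $h+\pi^*A_1$ is ample. For a rational number $0<\eta<1$, put
$$D_\eta=c_1(\V)+(r+1)\Bigl(\frac{1-\eta}mL'+\eta A_1\Bigr).$$
Then
$$h-K_{P/T}-(1-\eta)\Theta+\pi^*D_\eta\equiv\eta(r+1)(h+\pi^*A_1)$$
is ample. Apply Lemma \ref{wp} on $T$ to $(1-\eta)\Theta$, with $k=1$. By Step 1, the subsheaf it produces is $\V$ itself. So $S^j\V(jD_\eta+A)$ is generically generated for all divisible enough $j$, with $A$ independent of $j$.

Restricting to $U$ and letting $j\to\infty$ gives $\theta(\E)\le\deg g_*D_\eta$. As $\E$ has slope zero, the right-hand side tends to $(r+1)\delta$ when $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{dichotomy} and \ref{bog}, $\E$ is stable and $e(\E)\ge0$. Its reflexive symmetric powers are semistable of slope zero, so $\tau(\E)\ge0$. This settles the case $e(\E)=0$. By Lemma \ref{dichotomy}, we may thus assume that $S^{[r+1]}\E$ is stable. We may also assume that $\tau(\E)<9^{-r}\gamma$.

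For $r\ge2$, we have
$$r\binom{2r}r\le9^r,\qquad3r^3(r+1)\le9^r,\qquad10r^4(r+1)^2\le81^r.$$
By the first two inequalities and Proposition \ref{many}, $\theta(\E)\le(r+1)\tau(\E)<\gamma/(3r^3)$. By Corollary \ref{chern} and the third inequality,
$$e(\E)\le81^r\,\frac{n+\kappa}\gamma\,\tau(\E)^2.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{CY}}\label{sec:CY}

Applying Theorem \ref{main} directly on a Beauville-Bogomolov cover would bring the degree of that cover into the estimate. We avoid this by descending one factor to a cover of $X$ of degree at most $n/2$. We give the proof for the cotangent sheaf; the proof for the tangent sheaf is the same. Every cover of $X$ is polarized by the pullback of $H$.

\begin{proof}[Proof of Theorem \ref{CY}]
Suppose that $S^{[m]}\Omega_X^{[1]}(L)$ has a non-zero section, with $m\ge1$. By \cite[Thm.1.5]{HP}, there is a finite quasiétale cover $g:\tilde X=\prod X_i\to X$, where each $X_i$ is a Calabi-Yau or IHS variety of dimension $r_i\ge2$. Let $p_i$ be the projections. Let $\hat X\to\tilde X\to X$ be the Galois closure, which is still quasiétale, and let $G={\rm Gal}(\hat X/X)$. We have
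$$\Omega^{[1]}_{\hat X}=\bigoplus_i\hat\E_i,$$
where $\hat\E_i$ is the reflexive pullback of $\Omega^{[1]}_{X_i}$.

The $X_i$ and their resolutions have irregularity zero. So $g^*H\sim\sum p_i^*H_i$ with $H_i$ ample, and $g^*L\sim\sum p_i^*L_i$ for some Weil divisors $L_i$.

The singular Ricci-flat metric in the class of $g^*H$ is a product. By \cite{GGK}, its restricted holonomy group is a product of groups ${\rm SU}(r_i)$ or ${\rm Sp}(r_i/2)$ in their standard representations, and the same then holds on $\hat X$. Reflexive tensor sheaves on $\hat X$ are polystable, and their direct summands correspond to holonomy-invariant subspaces \cite[Thm.8.1]{GGK}. Hence all the $S^{[l]}\hat\E_i$ are stable of slope zero, and the $\hat\E_i$ are the only stable summands of $\Omega^{[1]}_{\hat X}$. In particular, $G$ permutes them.

\medskip

\emph{Step 1: choice of a factor.}
By the Künneth formula on $\prod(X_i)_{\rm reg}$, there are integers $m_i\ge0$ with sum $m$ such that
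$$H^0\bigl(X_i,S^{[m_i]}\Omega^{[1]}_{X_i}(L_i)\bigr)\ne0\quad\text{for all }i.$$
Let $\hat L_i$ be the pullback of $L_i$ to $\hat X$. Each $S^{[m_i]}\hat\E_i(\hat L_i)$ has a non-zero section $s_i$, so $\deg\hat L_i\ge0$ by semistability. These degrees add up to $|G|\deg L$.

Since $\sum r_i=n$, we can fix $i$ with $m_i\ge mr_i/n$. We write $r=r_i$, and note that $0\le\deg\hat L_i\le|G|\deg L$.

\medskip

\emph{Step 2: descent.}
The stabilizer $G'\subset G$ of $\hat\E_i$ has index at most $n/r$. Put $X'=\hat X/G'$. It is a klt variety with $K_{X'}\equiv0$, quasiétale over $X$. The sheaf $\hat\E_i$ descends to a direct summand $\E$ of $\Omega^{[1]}_{X'}$. Its determinant is torsion and all the $S^{[l]}\E$ are stable, because this holds after pullback.

View $s_i$ as a rational section of $S^{[m_i]}\hat\E_i$ with poles bounded by $\hat L_i$. The product of its $G'$-translates is non-zero and invariant. It descends to a section of $S^{[m_i|G'|]}\E(L')$, where $L'$ is the pushforward of $\hat L_i$ to $X'$. As $\deg L'=\deg\hat L_i$, we get
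\begin{equation}\label{upper}
\tau(\E)\le\frac{|G|\deg L}{|G'|\,m_i}\le\Bigl(\frac nr\Bigr)^2\frac{\deg L}m.
\end{equation}

\emph{Step 3: the second Chern class.}
Orbifold Chern numbers are multiplied by the degree under quasiétale covers. So $e(\E)=\hat c_2(\E)\cdot H^{n-2}$ is a positive multiple of $\hat c_2(X_i)\cdot H_i^{r-2}$. It is non-negative by Lemma \ref{bog}. If it were zero, $X_i$ would have a finite quasiétale cover by an abelian variety \cite{LT}, which is not the case.

The local fundamental groups of $X'$ in codimension 2 are subgroups of those of $X$, so $I(X')$ divides $I(X)$. Lemma \ref{integral} therefore gives $e(\E)\ge1/I(X)$. Theorem \ref{main} on $X'$, with $\kappa=0$ and $\gamma\ge1$, yields
$$\tau(\E)\ge\frac{9^{-r}}{\sqrt{n\,I(X)}}.$$
Since $(n/r)^2\,9^r\le9^n$, comparing with \eqref{upper} gives $m\le9^n\sqrt{nI(X)}\,\deg L$.
\end{proof}

\section{Examples for Theorems \ref{CY} and \ref{main}}\label{sec:examples}

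\subsection{Calabi-Yau and IHS manifolds}

\begin{example}\label{pencil}
Let $X\subset\P^1\times\P^n$ be a smooth hypersurface of bidegree $(2,n+1)$, and $H=\cO_X(k,1)$ with $k\ge 1$. Let $F$ be a fibre of $X\to\P^1$. Pulling back forms from $\P^1$ gives a section of $\Omega_X(2F)$. Hence
$$\tau(\Omega_X)\le2F\cdot H^{n-1}=2(n+1)$$
for every $k$. On the other hand, $H^n$ tends to infinity with $k$, and so does $e(\Omega_X)$ if $n\ge3$. So the first term of the minimum in Theorem \ref{main} cannot be dropped.
\end{example}

\begin{example}
Let $X$ be a Calabi-Yau or IHS manifold with ${\rm Pic}(X)=\Z H$, so that $\gamma=H^n$. Let $t(X)$ be the least $t$ such that $c_1(\cO(1))+t\pi^*H$ is pseudoeffective on $\P(\Omega_X)$. Then $\tau(\Omega_X)=t(X)H^n$, and Theorem \ref{main} reads
$$t(X)\ge9^{-n}\min\left\{1,\sqrt{\frac{c_2(X)\cdot H^{n-2}}{n\,H^n}}\right\}.$$
For a K3 surface with $H^2\ge12$, together with \cite[Cor.1.6]{AH}, this gives
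$$\frac1{81}\sqrt{\frac{12}{H^2}}\le t(X)\le\sqrt{\frac8{H^2}}.$$
More generally, fix a deformation type of IHS manifolds, with Beauville-Bogomolov form $q$. By the Fujiki relations, $c_2(X)\cdot H^{n-2}/H^n$ is a constant multiple of $1/q(H)$. So our lower bound has order $q(H)^{-1/2}$, as does the upper bound of \cite[Thm.1.3]{AH}. Thus the factor $\sqrt\gamma$ in Theorem \ref{main} is optimal in every even dimension.
\end{example}

\subsection{Stable sheaves with small second Chern class}

If $X$ is smooth in codimension 2 and $e(\E)\ne0$, then $e(\E)\ge1/(2r)$. In that case Theorem \ref{main} bounds $\tau(\E)$ from below in terms of $r,n,\kappa$ only. No such bound holds in the presence of quotient singularities, and the factor $\sqrt{e(\E)}$ is optimal:

\begin{proposition}\label{sharp}
For every $N\ge6$, there are a polarized klt surface $(S,H)$ with $\gamma=\kappa=1$ and $I(S)=N(N-1)$, and a reflexive sheaf $\E$ of rank 2 with trivial determinant, such that $S^{[2]}\E$ is stable and
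$$e(\E)=\frac3{N(N-1)},\qquad\tau(\E)\le\frac3N\le\sqrt{3\,e(\E)}.$$
\end{proposition}

\begin{proof}
\emph{The surface.} Start from $\P^1\times\P^1$, with coordinates $(z,t)$, and fix three distinct values $t_1,t_2,t_3\in\C$. In the coordinates $(z,t-t_i)$, a neighbourhood of the fibre over $t_i$ is toric, with rays $(\pm1,0)$ and $(0,1)$. For each $i$, perform the weighted blow-up which inserts the ray $(N-1,N)$. Call the result $S$.

Let $F$ be a general fibre of $t:S\to\P^1$. The fibre over $t_i$ is $A_i+NB_i$, where $B_i$ is the exceptional curve. It contains two singular points of $S$: the point $A_i\cap B_i$, with group of order $N-1$, and a point of $B_i$ with group of order $N$. Let $\Sigma$ be the section given by the ray $(-1,0)$; it lies in $S_{\rm reg}$. Toric intersection theory gives
$$A_i\cdot B_i=\frac1{N-1},\qquad A_i^2=-\frac N{N-1},\qquad B_i^2=-\frac1{N(N-1)},$$
$$\Sigma\cdot A_i=1,\qquad\Sigma\cdot B_i=0,\qquad K_S\cdot A_i=0,\qquad K_S\cdot B_i=-\frac2N.$$
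The divisor $H=(N+1)\Sigma+(N-1)\sum A_i+kF$ is Cartier, and $H\cdot A_i=H\cdot B_i=1$. Both $H$ and $H-K_S$ are relatively ample over $\P^1$. We take $k$ so large that $H-7F$ and $H-K_S$ are ample.

\medskip

\emph{The sheaf.} Let $V=\C^2$, with three bases $(u_i,v_i)$ such that the $u_i$ are pairwise non-proportional. Let $\E\subset V\otimes\C(S)$ be equal to $V\otimes\cO_S$ away from the $B_i$, and to $\cO_S(B_i)u_i\oplus\cO_S(-B_i)v_i$ near $B_i$. Its determinant is trivial. The $B_i$ are disjoint, so $e(\E)=-\sum B_i^2=3/(N(N-1))$.

\medskip

\emph{Stability.} As $S^{[2]}\E$ is self-dual of rank 3, it is enough to show that each saturated subsheaf $\mathcal M$ of rank one has negative degree.

Suppose that the generic fibre of $\mathcal M$ is spanned by a constant $Q\in S^2V$. Let $\nu_i$ be the multiplicity of $u_i$ as a factor of $Q$. Then $\deg\mathcal M=\sum(2\nu_i-2)\le-2$.

Otherwise, the saturated subsheaf of $S^2V\otimes\cO_S$ with the same generic fibre is $\cO_S(-C)$, where $C\ne0$ is a general member of a linear system without fixed component. Either $C\cdot F\ge1$, or $C$ is a sum of fibres, each of degree $N+1$. In both cases $\deg C\ge7$. Since $S^{[2]}\E\subset S^2V\otimes\cO_S(2\sum B_i)$, we get $\deg\mathcal M\le-7+6<0$.

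\medskip

\emph{Sections.} Let $m$ be a multiple of $N$, and put $c_j=\lceil(m-2j)/N\rceil$ for $0\le j\le m$. Let $\mathcal W$ be the bundle on $\P^1$ which equals $S^mV\otimes\cO$ away from the $t_i$, and is generated at $t_i$ by the elements $(t-t_i)^{c_j}u_i^jv_i^{m-j}$. It has rank $m+1$ and degree $-3\sum c_j\ge-3(m+1)$. So $\mathcal W(3)$ has a non-zero section.

Pull this section back to $S$. Its coefficient on $u_i^jv_i^{m-j}$ has order at least $Nc_j\ge m-2j$ along $B_i$, and at least $c_j\ge-m/N$ along $A_i$. It is therefore a section of
$$S^{[m]}\E\Bigl(3F+\frac mN\sum A_i\Bigr).$$
Letting $m\to\infty$ gives $\tau(\E)\le3/N$.
\end{proof}

\end{document}
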